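\documentclass[a4paper,11pt,leqno]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\di}{\,\mathrm{d}}
\DeclareMathOperator{\dive}{div}

\title{An elementary proof of the Kohler-Jobin inequality\\ for the Gaussian $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of a theorem of Chiacchio, Ferone, Mercaldo and Wang: among sets with the same generalized torsional rigidity, half-spaces minimize the first Dirichlet eigenvalue of the Gaussian $p$-Laplacian. A single construction of test functions covers every $p>1$ and every admissible value of the parameter. Its only non-elementary ingredient is the Gaussian P\'olya-Szeg\H{o} principle. No eigenfunction, torsion function or differential equation is used.
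\end{abstract}

\section{Introduction}\label{intr}

Let $p>1$, let $\phi_N(x)=(2\pi)^{-N/2}e^{-|x|^2/2}$, and let $\gamma_N$ be the probability measure on $\R^N$ with density $\phi_N$. Given a nonempty open set $\Omega\subset\R^N$ with $\gamma_N(\Omega)<1$, consider the Dirichlet problem
\begin{equation*}
\begin{cases}
-\dive(\phi_N|Du|^{p-2}Du)=\lambda\,\phi_N|u|^{p-2}u & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega .
\end{cases}
\end{equation*}
The set $\Omega$ need not be bounded, connected or regular. The first eigenvalue is
\begin{equation}\label{eigen}
\lambda_1(\Omega)=\inf_{w\in W_0^{1,p}(\Omega,\phi_N)\setminus\{0\}}
\frac{\int_\Omega|Dw|^p\di\gamma_N}{\int_\Omega|w|^p\di\gamma_N}.
\end{equation}
It will be compared with the \emph{generalized torsional rigidity}
\begin{equation}\label{Q}
Q_p(\alpha,\Omega)=\sup_{w\in W_0^{1,p}(\Omega,\phi_N)}F_\alpha(w),
\qquad
F_\alpha(w)=\int\bigl(-|Dw|^p+\alpha|w|^p+p\,w\bigr)\di\gamma_N ,
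\end{equation}
where $\alpha\in\R$. In the linear Euclidean case this quantity goes back to Bandle \cite{Ba}. The usual $p$-torsional rigidity equals $\bigl(Q_p(0,\Omega)/(p-1)\bigr)^{p-1}$.

For the Euclidean Laplacian, P\'olya and Szeg\H{o} \cite{PS} conjectured that the ball has the lowest first eigenvalue once the torsional rigidity is prescribed. Kohler-Jobin \cite{KJ78,KJ82} settled the conjecture by means of a rearrangement that preserves the Dirichlet integral, and Brasco \cite{Br} carried her method over to the $p$-Laplacian. In the Gauss space the role of balls is played by half-spaces. There the case $p=2$, $\alpha=0$ is due to Herscovici and Livshyts \cite{HL}. Chiacchio, Ferone, Mercaldo and Wang \cite[Theorem 5.1]{CFMW} then showed that, for all $p>1$ and all $\alpha<\lambda_1(\Omega)$,
\begin{equation}\label{KJ}
\lambda_1(\Omega)\ge\lambda_1(H)\qquad\text{if $H$ is a half-space with }Q_p(\alpha,H)=Q_p(\alpha,\Omega).
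\end{equation}

The proof in \cite{CFMW} shows that $H$ shrinks as $\alpha$ increases, and then lets $\alpha$ tend to $\lambda_1(\Omega)$. It requires existence, uniqueness and continuous dependence for the maximizer in \eqref{Q}, the derivatives of $Q_p$ with respect to $\alpha$ and to the half-space, and a mass comparison theorem whose proof splits into cases according to $\alpha$ and $p$. This scheme is related to Kohler-Jobin's isoperimetric monotonicity \cite{KJ81}, and it is also used in \cite{BDFPV,CFMW2}. For the Euclidean Laplacian and $\alpha=0$, Villone \cite{Vi} has recently found a more direct argument. He writes the torsion function of the ball as a function of its first eigenfunction, and composes the same function with the first eigenfunction of $\Omega$. He concludes with Chiti's comparison theorem \cite{Ch} and a concavity property derived from the radial equation.

The purpose of this paper is to deduce \eqref{KJ}, in full generality, straight from the definitions \eqref{eigen} and \eqref{Q}. The parameter $\alpha$ and the half-space stay fixed, no extremal function is needed, and there are no cases to distinguish. Suppose that some $u\ge0$ on $\Omega$ has Rayleigh quotient below $\lambda_1(H)$. Given a decreasing competitor $g$ for $Q_p(\alpha,H)$, we replace the ratio of $g$ to the rearrangement of $u$ by a monotone envelope. This produces a function $\Phi$ for which $F_\alpha(\Phi(u))$ exceeds $F_\alpha(g)$ by at least a fixed amount. Hence $Q_p(\alpha,\Omega)>Q_p(\alpha,H)$.

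Several ingredients have classical sources. Test functions of the form $\Phi(u)$ appear in \cite{PS}, underlie the modified torsional rigidity of \cite{KJ82,Br}, and are used in \cite{Vi}, the work closest in spirit to this one. Joining two decreasing profiles where they cross, and testing the Rayleigh quotient with the result, is Chiti's device \cite{Ch}. The envelope is the one familiar from Riesz's rising sun lemma \cite{Ri}. What appears to be new is this choice of $\Phi$ and the resulting Theorem \ref{transplant}.

Section \ref{s1} fixes the notation and states the standard facts that we use. Section \ref{s2} lists some simple properties of $Q_p$. The test function is constructed in Section \ref{s3}, and \eqref{KJ} is proved in Section \ref{s4}. The Appendix checks that the half-space in \eqref{KJ} exists.

\section{Preliminary results}\label{s1}

\subsection{Weighted Sobolev functions}

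The space $W_0^{1,p}(\Omega,\phi_N)$ is the closure of $C_0^\infty(\Omega)$ in the norm $\|w\|_{L^p(\gamma_N)}+\|Dw\|_{L^p(\gamma_N)}$. Its elements are extended by zero, and integrals with no domain are taken over $\R^N$.

We use the chain rule for Lipschitz functions (see \cite[Section 2.1]{Zi}). If $0\le w\in W_0^{1,p}(\Omega,\phi_N)$ and $\Psi$ is Lipschitz on $[0,\infty)$ with $\Psi(0)=0$, then
\[
\Psi(w)\in W_0^{1,p}(\Omega,\phi_N),\qquad D\Psi(w)=\Psi'(w)Dw\quad\text{a.e.},
\]
the product being read as $0$ where $Dw=0$. We also recall that two Sobolev functions have the same gradient almost everywhere on the set where they coincide.

\subsection{Gaussian symmetrization}

For $t\in\R$ put $H_t=\{x\in\R^N: x_1<t\}$. Every half-space is a rotation of some $H_t$, and rotations change neither $\lambda_1$ nor $Q_p$. A function on $\R$ will be identified with the corresponding function of $x_1$ on $\R^N$.

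Let $\PP_t$ be the set of nonincreasing, locally absolutely continuous functions $g:\R\to[0,\infty)$ such that $g(t)=0$ and $g,g'\in L^p(\gamma_1)$. Passing to $(g-\varepsilon)_+$, cutting off at infinity and mollifying, one sees that
\begin{equation}\label{incl}
\PP_t\subset W_0^{1,p}(H_t,\phi_N).
\end{equation}

We write $\Omega^\sharp$ for the half-space $H_\tau$ with $\gamma_N(H_\tau)=\gamma_N(\Omega)$. The rearrangement $w^\sharp$ of a measurable function $w$ is the nonincreasing, right-continuous function of $x_1$ that has the same distribution as $|w|$ under $\gamma_N$. If $w\ge0$ and $\Psi\ge0$ is continuous and nondecreasing, then $\Psi(w)^\sharp=\Psi(w^\sharp)$.

The following P\'olya-Szeg\H{o} principle is due to Ehrhard \cite{Eh}; see also \cite{CK,Ta}.

\begin{theorem}\label{PSz}
Let $\Omega^\sharp=H_\tau$. If $w\in W_0^{1,p}(\Omega,\phi_N)$, then $w^\sharp\in\PP_\tau$ and
\[
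\int|Dw^\sharp|^p\di\gamma_N\le\int|Dw|^p\di\gamma_N .
\]
\end{theorem}

\section{The generalized torsional rigidity}\label{s2}

Let $\PP_t^*$ be the set of those $g\in\PP_t$ that are unbounded and strictly decreasing on $(-\infty,t]$. Such a function is a homeomorphism of $(-\infty,t]$ onto $[0,\infty)$.

\begin{proposition}\label{basic}
Let $\alpha,t\in\R$. Then:
\begin{enumerate}[\rm(a)]
\item $Q_p(\alpha,\Omega)>0$, and $Q_p(\alpha,\Omega)<\infty$ if $\alpha<\lambda_1(\Omega)$;
\item $Q_p(\alpha,\Omega)\le Q_p(\alpha,\Omega^\sharp)$;
\item $Q_p(\alpha,H_t)=\sup\{F_\alpha(g):g\in\PP_t^*\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $0\le w\in C_0^\infty(\Omega)$ and $w\not\equiv0$, then $F_\alpha(\varepsilon w)>0$ for small $\varepsilon>0$. By \eqref{eigen}, every competitor satisfies $F_\alpha(w)\le\sup_{s\ge0}\bigl(ps-(\lambda_1(\Omega)-\alpha)s^p\bigr)$, which is finite when $\alpha<\lambda_1(\Omega)$.

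(b) Theorem \ref{PSz} gives $F_\alpha(w)\le F_\alpha(w^\sharp)$.

(c) If $w\in W_0^{1,p}(H_t,\phi_N)$, then $g_\varepsilon=w^\sharp+\varepsilon(t-x_1)_+$ belongs to $\PP_t^*$ for $\varepsilon>0$, and $F_\alpha(g_\varepsilon)\to F_\alpha(w^\sharp)\ge F_\alpha(w)$ as $\varepsilon\to0$. The reverse inequality follows from \eqref{incl}.
\end{proof}

The next fact only guarantees that the half-space in \eqref{KJ} exists. It plays no part in the proof of the inequality, and it is proved in the Appendix.

\begin{proposition}\label{exist}
For each $\alpha<\lambda_1(\Omega)$ there is exactly one $t(\alpha)\in\R$ with $Q_p(\alpha,H_{t(\alpha)})=Q_p(\alpha,\Omega)$. Moreover, $H_{t(\alpha)}\subset\Omega^\sharp$.
\end{proposition}

\section{Comparison results}\label{s3}

Fix $t\in\R$ and put
\begin{equation}\label{defE}
\Lambda=\lambda_1(H_t),\qquad e(w)=|Dw|^p-\Lambda|w|^p,\qquad E(w)=\int e(w)\di\gamma_N .
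\end{equation}
All we need to know about the half-space is the following consequence of \eqref{eigen} and \eqref{incl}:
\begin{equation}\label{pos}
E(z)\ge0\qquad\text{for every }z\in\PP_t .
\end{equation}
We first apply it to a function obtained by joining two profiles.

\begin{proposition}\label{glue}
Let $0\le u\in W_0^{1,p}(\Omega,\phi_N)$ and $V\in\PP_t^*$. If $u^\sharp(r)=V(r)=s$ for some $r<t$, then
\[
\int_{\{u\le s\}}e(u)\di\gamma_N\le E(u)+\int_{\{V\le s\}}e(V)\di\gamma_N .
\]
\end{proposition}

\begin{proof}
The function equal to $u^\sharp$ on $(-\infty,r)$ and to $V$ on $[r,\infty)=\{V\le s\}$ lies in $\PP_t$. By \eqref{pos},
\[
0\le\int_{H_r}e(u^\sharp)\di\gamma_N+\int_{\{V\le s\}}e(V)\di\gamma_N .
\]
Theorem \ref{PSz}, applied to $(u-s)_+$, and the inclusion $\{u^\sharp>s\}\subset H_r$ give, respectively,
\[
\int_{H_r}|Du^\sharp|^p\di\gamma_N\le\int_{\{u>s\}}|Du|^p\di\gamma_N,
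\qquad
\int_{H_r}(u^\sharp)^p\di\gamma_N\ge\int_{\{u>s\}}u^p\di\gamma_N .
\]
Hence $\int_{H_r}e(u^\sharp)\di\gamma_N\le\int_{\{u>s\}}e(u)\di\gamma_N=E(u)-\int_{\{u\le s\}}e(u)\di\gamma_N$.
\end{proof}

We can now carry a function from $H_t$ to $\Omega$, lowering $E$ while moving its values towards a prescribed level $c$.

\begin{theorem}\label{transplant}
Let $c>0$, and let $u\in W_0^{1,p}(\Omega,\phi_N)$ satisfy $0\le u\le c$ and $E(u)<0$. For every $g\in\PP_t^*$ there is a nonnegative $f\in W_0^{1,p}(\Omega,\phi_N)$ such that:
\begin{enumerate}[\rm(a)]
\item $f^\sharp(r)$ lies between $g(r)$ and $c$ for every $r\in\R$;
\item $E(f)\le E(g)+E(u)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\underline{Construction of $f$.} Write $U=u^\sharp$. By Theorem \ref{PSz}, $E(U)\le E(u)<0$. Thus $U\notin\PP_t$ by \eqref{pos}, which means that $U>0$ on $(-\infty,t]$. Let $r_0<t$ be the point where $g(r_0)=c$, and define
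\begin{equation}\label{eta}
\eta(r)=\min_{[r,r_0]}\frac gU\quad\text{for }r\le r_0,
\qquad
\eta(r)=\max_{[r_0,r]}\frac gU\quad\text{for }r_0\le r\le t .
\end{equation}
The function $\eta$ is nondecreasing, and $\eta\ge1$ because $g\ge c\ge U$ on $(-\infty,r_0]$. Its increment over an interval is at most the variation of $g/U$ there, so it is locally absolutely continuous. Put
\[
V=\frac g\eta\ \text{ on }(-\infty,t],\qquad V=0\ \text{ on }(t,\infty),
\qquad C=\{r<t:V(r)=U(r)\}.
\]
A running maximum or minimum of a continuous function is locally constant wherever it differs from that function. Therefore
\begin{equation}\label{flat}
\eta\ \text{ is locally constant on the open set }(-\infty,t)\setminus C .
\end{equation}
It follows that $|V'|\le|g'|$ a.e.\ outside $C$, while $V'=U'$ a.e.\ on $C$. Moreover $V$ is strictly decreasing on $(-\infty,t]$, and $g/\eta(t)\le V\le g$. Hence $V\in\PP_t^*$, and we may define $\Phi$ and $\theta$ on $[0,\infty)$ by
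\[
\Phi(V(r))=g(r),\qquad \theta(V(r))=\eta(r),\qquad r\le t .
\]
Then $\Phi$ is increasing, $\theta$ is nonincreasing and bounded, and $\Phi(s)=s\,\theta(s)$. For $s<\sigma$ this gives $0\le\Phi(\sigma)-\Phi(s)\le\theta(s)(\sigma-s)$. So $\Phi$ is Lipschitz, and $0\le\Phi'\le\theta$ a.e. We set
\[
f=\Phi(u)\in W_0^{1,p}(\Omega,\phi_N),
\]
and note that $f^\sharp=\Phi(U)$ and $g=\Phi(V)$ on the whole line.

\medskip
\noindent\underline{Item (a).} By \eqref{eta} we have $U(r_0)=V(r_0)$ and
\[
V(r_0)\le U\le V\quad\text{on }(-\infty,r_0],\qquad
V\le U\le V(r_0)\quad\text{on }[r_0,\infty).
\]
Apply the increasing function $\Phi$, recalling that $\Phi(V(r_0))=c$.

\medskip
\noindent\underline{Item (b).} The function $\Psi(s)=\int_0^s\bigl(\theta^p-(\Phi')^p\bigr)^{1/p}\di\sigma$ is Lipschitz and nondecreasing. For both $w=u$ and $w=V$, the chain rule and the identity $\Phi(w)=\theta(w)w$ give
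\begin{equation}\label{split}
E(\Phi(w))=\int\theta(w)^p\,e(w)\di\gamma_N-\int|D\Psi(w)|^p\di\gamma_N .
\end{equation}
We compare the two terms separately, starting with the last one.

If $r<t$ and $r\notin C$, then $\theta$ is constant near $V(r)$ by \eqref{flat}. There $\Phi'=\theta$, so $\Psi(V)$ is constant near $r$. On $[t,\infty)$ we have $\Psi(V)=0$, and on $C$ we have $\Psi(V)=\Psi(U)$. Hence $|D\Psi(V)|\le|D\Psi(U)|$ a.e. Since $\Psi(U)=\Psi(u)^\sharp$, Theorem \ref{PSz} yields
\begin{equation}\label{second}
\int|D\Psi(V)|^p\di\gamma_N\le\int|D\Psi(u)|^p\di\gamma_N .
\end{equation}

For the other term, write any $s\ge0$ as $V(\bar r)$ with $\bar r\le t$, and integrate $(\eta^p)'$ over $(-\infty,\bar r)$. In view of \eqref{flat}, we get
\[
\theta(s)^p=\eta(-\infty)^p+\int_C\chi_{\{s\le V(r)\}}\,(\eta^p)'(r)\di r .
\]
By Fubini's theorem, for $w=u$ and $w=V$,
\[
\int\theta(w)^p\,e(w)\di\gamma_N
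=\eta(-\infty)^pE(w)+\int_C\biggl(\int_{\{w\le V(r)\}}e(w)\di\gamma_N\biggr)(\eta^p)'(r)\di r .
\]
Subtract the identity for $V$ from the one for $u$. We have $E(V)\ge0$ by \eqref{pos}, Proposition \ref{glue} applies at every $r\in C$, and $(\eta^p)'\ge0$. Consequently
\begin{equation}\label{first}
\begin{aligned}
\int\theta(u)^p\,e(u)\di\gamma_N-\int\theta(V)^p\,e(V)\di\gamma_N
&\le\biggl(\eta(-\infty)^p+\int_C(\eta^p)'\di r\biggr)E(u)\\
&=\eta(t)^pE(u)\le E(u),
\end{aligned}
\end{equation}
because $\eta(t)\ge1$ and $E(u)<0$. Together, \eqref{split}, \eqref{second} and \eqref{first} give $E(f)-E(g)\le E(u)$.
\end{proof}

\section{Main result}\label{s4}

The following statement is Theorem 5.1 of \cite{CFMW}.

\begin{theorem}\label{main}
Let $p>1$, let $\Omega\subset\R^N$ be a nonempty open set with $\gamma_N(\Omega)<1$, and let $-\infty<\alpha<\lambda_1(\Omega)$. The half-space $H_{t(\alpha)}\subset\Omega^\sharp$ determined by $Q_p(\alpha,H_{t(\alpha)})=Q_p(\alpha,\Omega)$ satisfies
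\[
\lambda_1(\Omega)\ge\lambda_1(H_{t(\alpha)}).
\]
\end{theorem}

\begin{proof}
We use the notation \eqref{defE} with $t=t(\alpha)$. Suppose that $\lambda_1(\Omega)<\Lambda$, so that also $\alpha<\Lambda$. For $w\ge0$ we can write
\[
F_\alpha(w)=\int G(w)\di\gamma_N-E(w),\qquad G(s)=ps-(\Lambda-\alpha)s^p .
\]
The function $G$ increases on $[0,c]$ and decreases on $[c,\infty)$, where $c=(\Lambda-\alpha)^{-1/(p-1)}$.

Since $\lambda_1(\Omega)<\Lambda$, there is $\psi\in C_0^\infty(\Omega)$ with $E(\psi)<0$. Then $u=c\,|\psi|/\max|\psi|$ satisfies the hypotheses of Theorem \ref{transplant}. Given $g\in\PP_t^*$, let $f$ be the function provided by that theorem. Item (a) implies $G(f^\sharp)\ge G(g)$ pointwise. With item (b) we obtain
\[
Q_p(\alpha,\Omega)\ge F_\alpha(f)=\int G(f^\sharp)\di\gamma_N-E(f)\ge F_\alpha(g)+|E(u)| .
\]
The function $u$ does not depend on $g$, so Proposition \ref{basic}\,(c) gives
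\[
Q_p(\alpha,\Omega)\ge Q_p(\alpha,H_t)+|E(u)| .
\]
This is impossible, because $E(u)\ne0$ and the two rigidities are equal, and finite by Proposition \ref{basic}\,(a).
\end{proof}

\begin{remark}
The exact form of $G$ is irrelevant: it only has to increase up to some level and decrease afterwards. For instance, the same proof gives \eqref{KJ} when the term $p\,w$ in \eqref{Q} is replaced by $|w|^q$ with $1\le q<p$.
\end{remark}

\section{Appendix}\label{s5}

\begin{proof}[Proof of Proposition \ref{exist}]
Put $q(t)=Q_p(\alpha,H_t)=\sup_{\PP_t}F_\alpha\in(0,\infty]$, with the conventions $\PP_{-\infty}=\{0\}$ and $q(-\infty)=0$. Adding competitors with disjoint supports, we find
\[
q(t')\ge q(t)+Q_p(\alpha,\{t<x_1<t'\}),\qquad -\infty<t<t' .
\]
Hence $q$ is nondecreasing, and strictly increasing as long as it is finite. If $\Omega^\sharp=H_\tau$, Proposition \ref{basic} shows that $Q_p(\alpha,\Omega)$ is a finite number in $(0,q(\tau)]$. It is therefore enough to prove that $q:[-\infty,\infty)\to[0,\infty]$ is continuous.

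Left continuity holds because the supremum in \eqref{Q} can be taken over compactly supported functions. For right continuity, let $\|\cdot\|$ denote the norm of $L^p(\gamma_1)$. We use the familiar fact that a sequence of functions on $\R$ with $\|g_n\|+\|g_n'\|$ bounded has a subsequence converging locally uniformly and in $L^p(\gamma_1)$, with weakly convergent derivatives. This follows from the Arzel\`a-Ascoli theorem and the tail bound
\[
\int_\R|r|\,|g|^p\di\gamma_1\le2\phi_1(0)|g(0)|^p+p\|g\|^{p-1}\|g'\| ,
\]
obtained by integrating by parts on each half-line.

Let $t_n\downarrow t\in[-\infty,\infty)$. We may assume that $q(t)<\infty$. Choose $g_n\in\PP_{t_n}$ with $F_\alpha(g_n)\ge0$ and $\lim F_\alpha(g_n)=\lim q(t_n)$. Then
\[
\|g_n'\|^p\le\alpha\|g_n\|^p+p\|g_n\| .
\]
If $\|g_n\|\to\infty$ along a subsequence, the functions $g_n/\|g_n\|$ have a limit point $h\in\PP_t$ with $\|h\|=1$ and $\|h'\|^p\le\alpha$. Then $F_\alpha(kh)\ge pk\int_\R h\di\gamma_1\to\infty$ as $k\to\infty$, contrary to $q(t)<\infty$. So $\|g_n\|+\|g_n'\|$ is bounded, and $(g_n)$ has a limit point $g\in\PP_t$. By weak lower semicontinuity of the norm,
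\[
q(t)\ge F_\alpha(g)\ge\lim q(t_n)\ge q(t).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} C. Bandle, \emph{Bounds for the solutions of boundary value problems}, J. Math. Anal. Appl. \textbf{54} (1976), 706--716.

\bibitem{BDFPV} B. Brandolini, I. de Bonis, V. Ferone, G. Piscitelli, B. Volzone, \emph{First eigenvalue and torsional rigidity: isoperimetric inequalities for the fractional Laplacian}, arXiv:2512.17400 (2025).

\bibitem{Br} L. Brasco, \emph{On torsional rigidity and principal frequencies: an invitation to the Kohler-Jobin rearrangement technique}, ESAIM Control Optim. Calc. Var. \textbf{20} (2014), 315--338.

\bibitem{CK} E. A. Carlen, C. Kerce, \emph{On the cases of equality in Bobkov's inequality and Gaussian rearrangement}, Calc. Var. Partial Differential Equations \textbf{13} (2001), 1--18.

\bibitem{CFMW} F. Chiacchio, V. Ferone, A. Mercaldo, J. Wang, \emph{Kohler-Jobin inequality for $p$-Laplace operator in the Gauss space}, arXiv:2603.28188 (2026).

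\bibitem{CFMW2} F. Chiacchio, V. Ferone, A. Mercaldo, J. Wang, \emph{Kohler-Jobin inequality for $p$-Laplace operator}, arXiv:2606.07295 (2026).

\bibitem{Ch} G. Chiti, \emph{A reverse H\"older inequality for the eigenfunctions of linear second order elliptic operators}, Z. Angew. Math. Phys. \textbf{33} (1982), 143--148.

\bibitem{Eh} A. Ehrhard, \emph{In\'egalit\'es isop\'erim\'etriques et int\'egrales de Dirichlet gaussiennes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{17} (1984), 317--332.

\bibitem{HL} O. Herscovici, G. V. Livshyts, \emph{Kohler-Jobin meets Ehrhard: the sharp lower bound for the Gaussian principal frequency while the Gaussian torsional rigidity is fixed, via rearrangements}, arXiv:2201.06191 (2022).

\bibitem{KJ78} M.-T. Kohler-Jobin, \emph{Une m\'ethode de comparaison isop\'erim\'etrique de fonctionnelles de domaines de la physique math\'ematique, I}, Z. Angew. Math. Phys. \textbf{29} (1978), 757--766.

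\bibitem{KJ81} M.-T. Kohler-Jobin, \emph{Isoperimetric monotonicity and isoperimetric inequalities of Payne-Rayner type for the first eigenfunction of the Helmholtz problem}, Z. Angew. Math. Phys. \textbf{32} (1981), 625--646.

\bibitem{KJ82} M.-T. Kohler-Jobin, \emph{Symmetrization with equal Dirichlet integrals}, SIAM J. Math. Anal. \textbf{13} (1982), 153--161.

\bibitem{PS} G. P\'olya, G. Szeg\H{o}, \emph{Isoperimetric Inequalities in Mathematical Physics}, Ann. of Math. Studies 27, Princeton University Press, 1951.

\bibitem{Ri} F. Riesz, \emph{Sur un th\'eor\`eme de maximum de MM. Hardy et Littlewood}, J. London Math. Soc. \textbf{7} (1932), 10--13.

\bibitem{Ta} G. Talenti, \emph{A weighted version of a rearrangement inequality}, Ann. Univ. Ferrara Sez. VII \textbf{43} (1997), 121--133.

\bibitem{Vi} F. Villone, \emph{A proof of the Kohler-Jobin inequality via eigenfunction rearrangement}, arXiv:2612.24345 (2026).

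\bibitem{Zi} W. P. Ziemer, \emph{Weakly Differentiable Functions}, Grad. Texts in Math. 120, Springer, 1989.

\end{thebibliography}

\end{document}
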